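# A direct proof of the local converse theorem for split SO(2l)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the local converse theorem for split even special orthogonal groups directly from the functional equation that defines the γ-factors. All generic representations are treated at once. The method is to average a Whittaker function and follow the closure of its support in a compact space of flags.

## 1. Introduction

Let $F$ be a non-Archimedean local field of characteristic zero, with ring of integers $\mathfrak o$, uniformizer $\varpi$ and residue field of order $q$. Let $\psi$ be a nontrivial additive character of $F$, and let $G$ be the split group $\mathrm{SO}_{2l}(F)$. Write $\pi^c$ for the conjugate of a representation $\pi$ by an element $c\in \mathrm O_{2l}(F)$ of determinant $-1$.

**Theorem.** *Let $\pi,\pi'$ be irreducible $\psi$-generic representations of $G$ with the same central character. Suppose that*
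$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$$
*for all irreducible generic representations $\tau$ of $\mathrm{GL}_k(F)$, $1\le k\le l$. Then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.*

**Earlier proofs.** I know of three.

1. Hazeltine and Liu [HL] reduce to supercuspidal representations, using multiplicativity and the poles of γ-factors. The preprint locates these poles by the functorial lift of [CKPSS]. They then use the expansion of partial Bessel functions from [CST], a partition of the relevant Weyl elements, and long matrix computations that depend on the parity of $l$.
2. Haan, Kim and Kwon [HKK] follow γ-factors through the theta correspondence and apply the converse theorem for $\mathrm{Sp}_{2l}$ [Z, Jo]. That theorem also rests on a reduction to supercuspidals and on [CST].
3. As both papers note, the theorem can be deduced from Arthur's classification [Ar].

**What is new.** The statement is that of [HL, Theorem 1.2]; the proof is new. It uses no reduction to supercuspidals, multiplicativity, functoriality, theta correspondence or expansion of Bessel functions. Apart from basic structure theory, its only inputs are the definition of the γ-factors and the completeness of Whittaker functions on $\mathrm{GL}_k$. Both are also used in [HL]. There are three simplifications.

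- We close up the support of a Whittaker function in a compact space of flags whose top member need not be isotropic. Compactness replaces supercuspidality, and a short lemma on subspaces replaces the Weyl group combinatorics.
- We write all the zeta integrals in one form. A single vanishing criterion, Proposition 2, then serves for every $k$.
- We account for the outer automorphism by linear algebra. An isometry in general position is determined by one $l\times l$ block of its matrix, up to unipotent factors and conjugation by $c$.

**Borrowed ideas.** The symmetrized difference $W+W^c-W'-W'^c$ is the idea of [HL]. Averaged Whittaker functions and sections of small support come from Howe and Baruch [Ba]. Using the $\mathrm{GL}_k$ twists to remove one layer of the support follows Zhang [Z]. Averaging away one stratum at a time is a classical technique; see [CS, CST].

## 2. Notation and inputs

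### 2.1. The group

Write $G=\mathrm{SO}(V)$. Here $V$ is the orthogonal sum of hyperbolic planes with standard bases $e_i,f_i$ $(1\le i<l)$ and of two lines $Fe_l$, $Fe_0$, where
$$\langle e_l,e_l\rangle=-\tfrac14,\qquad \langle e_0,e_0\rangle=1 .$$
Put $f_l=-4e_l$, $Y_0=0$, $Y_i=\mathrm{span}(e_1,\dots,e_i)$ and $Y=Y_l$. The radical of $Y$ is $Y_{l-1}$, and all other vectors of $Y$ are anisotropic.

We take $c$ to be the reflection in $e_0$. It fixes $Y$ pointwise. So by Witt's theorem every injective isometry $Y\to V$ extends to an element of $G$.

Let $Z_k\subset \mathrm{GL}_k$ be the upper unitriangular group, with the character $\psi(\zeta)=\psi(\sum\zeta_{i,i+1})$. The standard maximal unipotent subgroup $U$ of $G$ consists of the elements that preserve $Y$ and act on it through $Z_l$. Restriction to $Y$ gives an exact sequence
$$1\to N\to U\to Z_l\to1,$$
and the generic character $\psi$ of $U$ is pulled back from $Z_l$.

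For $x$ isotropic and $z\perp x$, the Eichler transformation $E(x,z)\in G$ is
$$E(x,z)v=v+\langle v,z\rangle x-\langle v,x\rangle z-\tfrac12\langle z,z\rangle\langle v,x\rangle x .$$
We have $gE(x,z)g^{-1}=E(gx,gz)$. If $j<l$, $x\in Y_j$ and $z\perp Y_j$, then
$$E(x,z)\in U,\qquad \psi(E(x,z))=\psi\big(\langle x,f_j\rangle\langle e_{j+1},z\rangle\big).\tag{1}$$

For $0\le k<l$, let $P_k=M_kN_k$ be the stabilizer of $Y_k$, with its standard Levi decomposition.

Let $U_0\subset U$ be the stabilizer of the lattice spanned by our basis. Let $d\in G$ fix $e_0,e_l$ and multiply $e_i,f_i$ by $\varpi^{i-l},\varpi^{l-i}$ for $1\le i<l$. The compact groups $U_m=d^mU_0d^{-m}$ increase to $U$. They are normalized by $c$, and $U_m=(U_m\cap M_k)(U_m\cap N_k)$.

A *Whittaker function* on $G$ is a function $\Phi$ that satisfies $\Phi(ug)=\psi(u)\Phi(g)$ for $u\in U$ and is right invariant under an open subgroup. Put
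$$\Phi^c(g)=\Phi(cgc),\qquad \Phi_m(g)=\frac1{\mathrm{vol}(U_m)}\int_{U_m}\Phi(gu)\psi(u)^{-1}\,du .$$
These are Whittaker functions. We have $\Phi_m(1)=\Phi(1)$, $(\Phi^c)_m=(\Phi_m)^c$, and $(\Phi_m)_{m'}=\Phi_{m'}$ for $m'\ge m$. The map $W\mapsto W^c$ takes the Whittaker model $\mathcal W(\pi)$ onto $\mathcal W(\pi^c)$.

### 2.2. The zeta integrals

Fix $0\le k\le l$. Let $G_k$ be the subgroup of $G$ fixing $e_{k+1},\dots,e_l$, and put $U^k=U\cap G_k$. Thus $U^k/N=Z_k$. We define a homomorphism $\eta:G_k\to H=\mathrm{SO}_{2k+1}(F)$.

- If $k<l$, let $H\subset G$ be the group of the subspace with ordered basis $e_1,\dots,e_k,e_0,f_k,\dots,f_1$. Then $G_k=A\rtimes H$, where $A$ is the unipotent radical of the stabilizer of $\mathrm{span}(e_{k+1},\dots,e_{l-1})$ in $\mathrm{SO}(e_l^\perp)$. Let $\eta$ be the projection. We have $A=(A\cap N)R$, where $R$ consists of the matrices $\left(\begin{smallmatrix}1_k&0\\ *&1_{l-1-k}\end{smallmatrix}\right)$ in $\mathrm{GL}(Y_{l-1})\subset M_{l-1}$.
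- If $k=l$, let $H$ be the group of $V\perp F\varepsilon$, where $\langle\varepsilon,\varepsilon\rangle=1$, and let $\eta$ be the inclusion. We use the ordered basis
$$e_1,\dots,e_{l-1},\ e_l+\tfrac12\varepsilon,\ e_0,\ \varepsilon-2e_l,\ f_{l-1},\dots,f_1 .$$

In both cases the Gram matrix is the antidiagonal matrix $J_{2k+1}$ with entries $1$. Let $L$ be the span of the first $k$ basis vectors, $Q$ its stabilizer in $H$, and $N_Q$ the unipotent radical of $Q$. Put
$$a^*=J_k\,{}^ta^{-1}J_k,\qquad \iota(a)=\mathrm{diag}(a,1,a^*),\qquad w=\begin{pmatrix}&&1_k\\&(-1)^k&\\1_k&&\end{pmatrix}.$$
The open cell $N_Q\,\iota(\mathrm{GL}_k)\,w\,N_Q$ consists of the $h$ with $h^{-1}L\cap L=0$. The factors of such an $h$ are unique and depend continuously on $h$. From the definitions,
$$\eta(u)\in N_Q\,\iota(u|_{Y_k})\quad(u\in U^k),\qquad \eta(cgc)=\iota(-1)\,\eta(g)\,\iota(-1).\tag{2}$$
The second formula holds because $\iota(-1)$ is minus the reflection in $e_0$.

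Let $k\geq1$, and let $\tau$ be an irreducible generic representation of $\mathrm{GL}_k$ with a nonzero $\psi^{-1}$-Whittaker functional $\lambda$. Let $I(\tau,s)$ be the space of smooth functions $\xi:H\to\tau$ with
$$\xi(n\iota(a)h)=|\det a|^{s+(k-1)/2}\tau(a)\xi(h)\qquad(n\in N_Q).$$
Put $\tau^*(a)=\tau(a^*)$. The intertwining operator $\mathcal M:I(\tau,s)\to I(\tau^*,1-s)$ is the meromorphic continuation of $\mathcal M\xi(h)=\int_{N_Q}\xi(wnh)\,dn$. The zeta integral is
$$\Psi(W,\xi)=\int_{U^k\backslash G_k}W(g)\,\lambda\big(\xi(\eta(g))\big)\,dg .\tag{3}$$

These are Kaplan's integrals, as used in [HL, §§2–3]. To compare, let $b_1,\dots,b_{2l}$ be the standard basis there. Take $e_i=b_i$ and $f_i=b_{2l+1-i}$ for $1\le i<l$, and
$$e_l=\tfrac14b_l-\tfrac12b_{l+1},\qquad e_0=\tfrac12b_l+b_{l+1}.$$
Then the generic characters agree. For $k<l$, our $H$ is their copy of $\mathrm{SO}_{2k+1}$ conjugated by $w^{l,k}$. Since $U^k=(A\cap N)(U\cap H)$, the integral (3) equals their
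$$\int_{(U\cap H)\backslash H}\int_R W(\rho h)\,\lambda(\xi(h))\,d\rho\,dh .$$
For $k=l$, the map $\eta$ is their embedding. Their extra factor $w_{l,l}=\iota(\frac12)$ multiplies (3) by a scalar independent of $\pi$.

### 2.3. The two inputs

**(A) Definition of γ** ([K1, K2]). *Let $\pi$ be irreducible and $\psi$-generic, let $W\in\mathcal W(\pi)$, and let $\xi_s\in I(\tau,s)$ be a section that is rational in $q^{-s}$. Then $\Psi(W,\xi_s)$ converges absolutely for $\mathrm{Re}\,s\gg0$ and extends to a rational function of $q^{-s}$. Moreover*
$$\Psi(W,\mathcal M\xi_s)=\gamma(s,\pi\times\tau,\psi)\,\Psi(W,\xi_s),$$
*with $\gamma$ independent of $W$ and $\xi_s$.*

In particular, the left side is an absolutely convergent integral for $\mathrm{Re}\,s\ll0$. The other usual normalizations of $\gamma$ differ by factors that depend only on $s,\tau,\psi$ and the central character of $\pi$. They give the same theorem.

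**(B) Completeness** ([JS, Lemma 3.2]; see also [Ch, Corollary 2.1]). *Let $\phi$ be a smooth function on $\mathrm{GL}_k$, compactly supported modulo $Z_k$, with $\phi(\zeta a)=\psi(\zeta)\phi(a)$ for $\zeta\in Z_k$. If $\int_{Z_k\backslash \mathrm{GL}_k}\phi\, W_\tau=0$ for every $\psi^{-1}$-Whittaker function $W_\tau$ of every irreducible generic $\tau$, then $\phi=0$.*

## 3. A vanishing criterion

**Lemma 1.** $\gamma(s,\pi^c\times\tau,\psi)=\gamma(s,\pi\times\tau,\psi)$.

*Proof.* Let $\xi'$ be the right translate of $\xi$ by $\iota(-1)$, and let $\omega_\tau$ be the central character of $\tau$. Substituting $g\mapsto cgc$ in (3) and using (2) gives $\Psi(W^c,\xi)=\omega_\tau(-1)\Psi(W,\xi')$. Now $\mathcal M$ commutes with right translation, and $\omega_{\tau^*}(-1)=\omega_\tau(-1)$. ∎

From now on $\pi,\pi'$ are as in the Theorem, and
$$\mathcal W=\mathcal W(\pi)+\mathcal W(\pi^c)+\mathcal W(\pi')+\mathcal W(\pi'^c).$$
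All functions in $\mathcal W$ have the same central character $\omega$. By Lemma 1, they all satisfy (A) with the same γ-factors.

**Proposition 2.** *Let $1\le k\le l$, $\Phi\in\mathcal W$ and $D=\{g\in G_k:\Phi(g)\neq0\}$. Assume:*

1. *$\eta(D)\subset QwC$ for some compact set $C\subset N_Q$;*
2. *for $g\in D$, the value $\Phi(g)$ depends only on the matrix $a(g)\in\mathrm{GL}_k$ defined by $\eta(g)\in N_Q\,\iota(a(g))\,wC$.*

*Then $D$ is empty.*

*Proof.* Suppose that $g_0\in D$. Put $D_0=\{g\in D:|\det a(g)|=|\det a(g_0)|\}$. This set is open and closed in $G_k$.

*Step 1: the functional equation.* Fix $\tau$ and $v\in\tau$. Choose $\delta$ in the centre of $\iota(\mathrm{GL}_k)$ with $C\subset\delta H(\mathfrak o)\delta^{-1}$. Let $K$ be the $\delta$-conjugate of a principal congruence subgroup of $H(\mathfrak o)$. Then $C$ normalizes $K$. If the level is high enough, we also have:

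- $K=(K\cap Q)(K\cap wN_Qw)$;
- the Levi components of elements of $K\cap Q$ fix $v$;
- $QK\cap QwC=\emptyset$, since $QwC$ is closed and does not contain $1$.

Let $\xi_s$ be the section supported on $QK$ and equal to $v$ on $K$. It is right invariant under $C$, because $C$ lies in $N_Q$ and normalizes $K$. Hence $\mathcal M\xi_s$ is right invariant under $C$ too. Also $\mathcal M\xi_s(w)=\mathrm{vol}(K\cap wN_Qw)\,v$. These two facts determine $\mathcal M\xi_s$ on $QwC$.

The integrand of $\Psi(\Phi,\xi_s)$ is identically zero, so $\Psi(\Phi,\mathcal M\xi_s)=0$ by (A). Thus for $\mathrm{Re}\,s\ll0$,
$$\int_{U^k\backslash D}\Phi(g)\,\varphi(a(g))\,|\det a(g)|^{(k+1)/2-s}\,dg=0,$$
where $\varphi$ is the Whittaker function of $v$ for $\tau^*$. The left side is an absolutely convergent Laurent series in $q^s$, so each coefficient vanishes. In particular
$$\int_{U^k\backslash D_0}\Phi(g)\,\varphi(a(g))\,dg=0\tag{4}$$
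for every $\psi^{-1}$-Whittaker function $\varphi$ of every irreducible generic representation of $\mathrm{GL}_k$.

*Step 2: $U^k\backslash D_0$ is compact.* Let $\beta$ be the exterior product of the basis of $L$. For $g\in D_0$, the vector $\eta(g)^{-1}\beta\in\det a(g)^{-1}\,C^{-1}w\beta$ is bounded. Wedge it with $e_{k+1}\wedge\dots\wedge e_l$ if $k<l$, or project it along $\varepsilon$ if $k=l$. This shows that $g^{-1}(e_1\wedge\dots\wedge e_l)$ is bounded on $D_0$.

Write $g=ut\kappa$ in the Iwasawa decomposition. Let $t$ act on $e_i$ by $t_i$ for $1\le i<l$, and on the two isotropic lines of $\mathrm{span}(e_l,e_0)$ by $t_l^{\pm1}$. Put $\mu=\min(|t_l|,|t_l|^{-1})$.

The right translates of $\Phi$ by the elements $\kappa$ are fixed by a common open subgroup of $U$. So $\Phi(g)\ne0$ bounds the simple roots of $t$ from above:
$$|t_1|\ll|t_2|\ll\dots\ll|t_{l-1}|\ll\mu\le1 .$$
On the other hand, $\|g^{-1}(e_1\wedge\dots\wedge e_l)\|$ is comparable to $(|t_1\cdots t_{l-1}|\,\mu)^{-1}$. Hence $t$ stays in a compact set, and $D_0$ has relatively compact image in $U\backslash G$.

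Finally, $U^k\backslash G_k$ is a closed subspace of $U\backslash G$, because $UG_k=\{g: ge_i\in e_i+Y_{i-1}\text{ for }i>k\}$ is closed. This proves Step 2.

*Step 3: there is no cancellation.* Let $\varphi$ be any function on $\mathrm{GL}_k$ that is left $(Z_k,\psi^{-1})$-equivariant and right invariant under a compact open subgroup $K'$. By Step 2, the functions with these two properties on $a(D_0)K'$ form a finite-dimensional space. Integration identifies its dual with the corresponding space for $\psi$. By (B), it is therefore spanned by restrictions of $K'$-fixed Whittaker functions of irreducible generic representations. So (4) holds for $\varphi$.

The map $a:N\backslash D_0\to\mathrm{GL}_k$ is $Z_k$-equivariant by (2), so it is proper by Step 2. Hence the image of $\{g\in D_0:\Phi(g)\ne\Phi(g_0)\}$ is closed. By assumption 2 it does not contain $a(g_0)$. Choose a compact open neighbourhood $O$ of $a(g_0)$ disjoint from it, and take
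$$\varphi(b)=\int_{Z_k}1_O(\zeta b)\psi(\zeta)\,d\zeta .$$
Then (4) unfolds to
$$0=\int_{N\backslash D_0}\Phi(g)1_O(a(g))\,dg=\Phi(g_0)\,\mathrm{vol}\{g\in N\backslash D_0:a(g)\in O\}.$$
The last set is compact, open and nonempty. This is a contradiction. ∎

## 4. Flags and types

To $g\in G$ attach the flag $y(g)=(g^{-1}Y_1\subset\dots\subset g^{-1}Y_l)$. Let $\Gamma$ be the closure of $y(G)$ in the compact space of all flags $y_1\subset\dots\subset y_l$ in $V$ with $\dim y_j=j$. Every $y\in\Gamma$ satisfies $y_{l-1}\perp y_l$.

For a Whittaker function $\Phi$, let $S(\Phi)\subset\Gamma$ be the closure of $\{y(g):\Phi(g)\ne0\}$. It is compact. Since $y(gu)=u^{-1}y(g)$,
$$S(\Phi_m)\text{ is }U_m\text{-stable and contained in }U_mS(\Phi).\tag{5}$$

The *type* of $y\in\Gamma$ is the matrix $r(y)=(\dim Y_i\cap y_j)_{1\le i,j\le l}$. The type of $g$ is that of $y(g)$. There are finitely many types, and we order them entrywise. The type is constant on $U$-orbits, and each set $\{y:r(y)\ge r\}$ is closed.

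For $0\le k\le l$ put
$$r^{(k)}_{ij}=\max(0,\min(i,j)-k).$$
Every element of $G_k$ has type $\ge r^{(k)}$, because it fixes $e_{k+1},\dots,e_l$.

Given $y$, let $\sigma(i)$ be the least $j$ with $e_i\in Y_{i-1}+y_j$, and put $\sigma(i)=\infty$ if there is none. Then $r_{ij}(y)=\#\{p\le i:\sigma(p)\le j\}$, so $\sigma$ and the type determine each other. The type $r^{(k)}$ corresponds to $\sigma(i)=\infty$ for $i\le k$ and $\sigma(i)=i$ for $i>k$.

**Lemma 3.** *If the type of $y\in\Gamma$ is none of the $r^{(k)}$, then there is $i<l$ with $\sigma(i)<\infty$ and $\sigma(i+1)>\sigma(i)+1$.*

*Proof.* The finite values of $\sigma$ are distinct. Indeed, suppose that $\sigma(i)=\sigma(i')=j$ with $i<i'$. Take $x\in y_j\cap(e_i+Y_{i-1})$ and $x'\in y_j\cap(e_{i'}+Y_{i'-1})$. Since $x\notin y_{j-1}$, some $x'-bx$ with $b\in F$ lies in $y_{j-1}$. This contradicts $\sigma(i')=j$.

Now suppose that no $i$ as in the statement exists. Then $\sigma$ is finite exactly on a set $\{k+1,\dots,l\}$. If $k<l$, then $\sigma(l)=l$, because $y_{l-1}$ is totally isotropic. Descending induction gives $\sigma(i)=i$ for all $i>k$: we have $\sigma(i)\ge\sigma(i+1)-1=i$, and the values above $i$ are already taken. So the type is $r^{(k)}$. ∎

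## 5. Removing a type

**Proposition 4.** *Let $\Phi\in\mathcal W$ satisfy $\Phi^c=\Phi$ and $\Phi(1)=0$. Let $r$ be a type such that no type $>r$ occurs in $S(\Phi)$. Then $r$ does not occur in $S(\Phi_m)$ for large $m$.*

*Proof.* By (5), averaging creates no new types. So it suffices to find one $m$, and we may replace $\Phi$ by any $\Phi_m$ along the way. The set
$$\Sigma=\{y\in S(\Phi):r(y)=r\}=\{y\in S(\Phi):r(y)\ge r\}$$
is compact.

### Case 1: $r$ is none of the $r^{(k)}$

Take $i$ as in Lemma 3, put $j=\sigma(i)$, and set $y_{l+1}=y_l$. If $y$ has type $r$, then $Y_i\cap y_j\not\subset Y_{i-1}$ and $e_{i+1}\notin Y_i+y_{j+1}$. By (1), we can therefore choose
$$x\in Y_i\cap y_j,\qquad z\in(Y_i+y_{j+1})^\perp$$
so that $u_y=E(x,z)\in U$ has $\psi(u_y)\ne1$. On flags of type $r$ these two subspaces have constant dimension, so $x$ and $z$ can be chosen locally continuously in $y$. Since $\Sigma$ is compact, we can arrange that all the $u_y$, $y\in\Sigma$, lie in one $U_m$.

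Fix $y\in\Sigma$. We claim that $u_y=E(x_1,z_1)$ with $x_1\in y_p$ and $z_1\perp y_{p+1}$ for some $p<l$. This is clear if $j<l$. If $j=l$, then $x$ is an isotropic vector in $y_l\setminus y_{l-1}$. So $y_l$ is totally isotropic and $z\in y_l^\perp=y_l$. Subtracting a multiple of $x$ from $z$ does not change $E(x,z)$, so we may assume $z\in y_{l-1}$. Then $u_y=E(z,-x)$, which proves the claim with $p=l-1$.

Let $K$ be an open subgroup fixing $\Phi_m$. If $y(g)$ is close enough to $y$, we can choose $x'\in y(g)_p$ and $z'\perp y(g)_{p+1}$ so close to $x_1,z_1$ that $E(x',z')\in u_yK$. By (1), $gE(x',z')g^{-1}$ lies in $U$ and in the kernel of $\psi$. Hence
$$\Phi_m(g)=\Phi_m(gE(x',z'))=\Phi_m(gu_y)=\psi(u_y)\Phi_m(g),$$
and $\Phi_m(g)=0$. Thus $S(\Phi_m)$ misses $\Sigma$. By (5) it misses $U_m\Sigma$, and so it contains no flag of type $r$.

### Case 2: $r=r^{(k)}$ with $0\le k<l$

Let $T$ be the torus that multiplies $e_i,f_i$ by $t_i,t_i^{-1}$ for $k<i<l$ and fixes the other basis vectors. It commutes with $H$ and normalizes $U$. For a subgroup $T'\subset T$ put
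$$\Omega(T')=\pm\,U\,T'\,\iota(\mathrm{GL}_k)\,w\,N_k,\qquad \Omega=\Omega(T).$$
Each $\Omega(T')$ is stable under right multiplication by $U$. Indeed, $U=\iota(Z_k)U'N_k$, where $U'$ is the part of $U$ in the orthogonal factor of $M_k$. The group $U'$ commutes with $\iota(\mathrm{GL}_k)$ and is normalized by $w$.

All elements of $\Omega$ have type $r$, because $\iota(a)w$ does. We first prove the converse.

**(a)** *If $h\in G_k$ has type $r$, then $h\in N\,\iota(\mathrm{GL}_k)\,w\,(N\cap N_k)$.*

Put $I=\mathrm{span}(e_{k+1},\dots,e_l)$. Then $Y=L\oplus I$ and $h^{-1}Y=\eta(h)^{-1}L\oplus I$. Their intersection has dimension $l-k$, so $\eta(h)$ is in the open cell. Since $A=(A\cap N)R$ is normal in $G_k$,
$$h\in N_Q\,(A\cap N)\,R\;\iota(\mathrm{GL}_k)\,w\,N_Q .$$
Now $\iota(\mathrm{GL}_k)$ normalizes $R$, and $N_Q\subset N\cap N_k$. The group $wRw$ is generated by the $E(be_i,e_j)$ with $b\in F$ and $1\le i\le k<j<l$, so it too lies in $N\cap N_k$. This proves (a).

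**(b)** *Every $y\in\Gamma$ of type $r$ equals $y(g)$ for some $g$, and every such $g$ lies in $\Omega$.*

For $i>k$ choose $x_i\in y_i\cap(e_i+Y_{i-1})$. Since $\sigma(i)=i$, we have $x_i\notin y_{i-1}$. Since $\langle x_l,x_l\rangle=\langle e_l,e_l\rangle$ and $y_{l-1}\perp y_l$, Witt's theorem gives $g$ with $y=y(g)$.

For any such $g$ we have $gx_i\in Y_i\setminus Y_{i-1}$ and $gx_l\in\pm e_l+Y_{l-1}$. As $U\to Z_l$ is onto, there are $u,u'\in U$, $t\in T$ and one sign such that
$$x_i=u'e_i,\qquad gx_i=\pm\,ute_i\qquad(i>k).$$
Then $\pm(ut)^{-1}gu'$ lies in $G_k$ and has type $r$. By (a), $g\in\Omega$.

**(c)** *After averaging, $\Phi(\iota(a)w)=0$ for all $a\in\mathrm{GL}_k$.*

For $g=pwn$ with $p\in P_k$ and $n\in N_k$, the coordinate $n$ is a continuous function of the subspace $y(g)_k=n^{-1}wY_k$. By (b) and the compactness of $\Sigma$, the restriction $\Phi|_\Omega$ is supported in $P_kw(N_k\cap U_m)$ for all large $m$. This set is right $U_m$-stable, because $w$ normalizes $M_k$. So for all large $m$,
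$$\Phi_m(\pm ut\,\iota(a)\,wn)=\omega(\pm1)\,\psi(u)\,\psi(n)\,1_{U_m}(n)\,\Phi_m(t\iota(a)w),\tag{6}$$
where $u\in U$, $t\in T$ and $n\in N_k$. Fix such an $m$ and replace $\Phi$ by $\Phi_m$.

If $k=0$, then (c) is the hypothesis $\Phi(1)=0$. Let $k\ge1$, and let $g\in G_k$ satisfy $\Phi(g)\neq0$. Its type is $\ge r$, hence equal to $r$. By (a) and (6),
$$g=n_1\iota(a)wn_2\quad\text{with } n_1\in N,\ n_2\in N\cap U_m,\qquad \Phi(g)=\Phi(\iota(a)w).$$
So Proposition 2 applies with $C=\eta(N\cap U_m)$, and $\Phi$ vanishes on $G_k$. This proves (c).

**(d)** *Conclusion.*

Let $T_0$ be an open subgroup of $T$ fixing $\Phi$. Since $T$ commutes with $\iota(a)w$, (c) and (6) show that $\Phi$ vanishes on $\Omega(T_0)$. This set is right $U$-stable, so every $\Phi_{m'}$ vanishes on it.

Let $t\in T\setminus T_0$, and put $t_l=1$. Some ratio $t_i/t_{i+1}$ with $k<i<l$ lies outside a fixed neighbourhood of $1$. So $\psi(bt_i/t_{i+1})\ne\psi(b)$ for some $b$ in a bounded set independent of $t$. The element $u=E(be_i,f_{i+1})$ commutes with $H$, and it lies in $U_{m'}$ for some $m'\ge m$ independent of $t$. By (1),
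$$\psi(b)\,\Phi_{m'}(t\iota(a)w)=\Phi_{m'}(t\iota(a)wu)=\psi(bt_i/t_{i+1})\,\Phi_{m'}(t\iota(a)w).$$
Thus $\Phi_{m'}(t\iota(a)w)=0$. By (6), $\Phi_{m'}$ vanishes on all of $\Omega$.

Finally, let $y$ have type $r$, and let $K$ be an open subgroup fixing $\Phi_{m'}$. By (b), $y\in y(G)$, and $\Phi_{m'}(g)=0$ whenever $y(g)\in Ky$. Orbit maps of algebraic actions over $F$ are open onto their images, so $Ky$ is a neighbourhood of $y$ in $y(G)$. Hence $y\notin S(\Phi_{m'})$.

### Case 3: $r=r^{(l)}=0$

Now every $y\in S(\Phi)$ has $y_l\cap Y=0$. We will apply Proposition 2 with $k=l$.

Let $p:V\oplus F\varepsilon\to V$ be the projection. It commutes with $G$, is injective on totally isotropic subspaces, and maps $L$ onto $Y$. Consider the maximal isotropic subspaces $L'$ such that $p(L')=y_l$ for some $y\in S(\Phi)$. They form a compact set. Each satisfies $L'\cap L=0$, so this set lies in the open cell $N_QwL\cong N_Q$. It contains $\eta(g)^{-1}L$ whenever $\Phi(g)\ne0$. Hence there is a compact subgroup $C\subset N_Q$, which we may take to be normalized by $\iota(-1)$, such that
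$$\Phi(g)\ne0\ \Longrightarrow\ \eta(g)\in QwC\ \text{ and }\ V=Y\oplus gY.\tag{7}$$

Let $\Phi'$ be the average of the right translates of $\Phi$ by the compact group $N_C=N\cap\eta^{-1}(C)$. Then $\Phi'\in\mathcal W$ also satisfies (7). By (2), $c$ normalizes $N_C$, so $\Phi'^c=\Phi'$.

We check assumption 2 of Proposition 2 for $\Phi'$. Suppose that $\Phi'(g)$ and $\Phi'(g')$ are nonzero and that $a(g)=a(g')$. The group $N_Q$ fixes $L$ pointwise, so for $x,x'\in L$,
$$\langle\iota(a(g))wx,x'\rangle=\langle\eta(g)x,x'\rangle=\langle g\,px,px'\rangle+\langle x,\varepsilon\rangle\langle x',\varepsilon\rangle .$$
It follows that $\langle gv,v'\rangle=\langle g'v,v'\rangle$ for all $v,v'\in Y$. By (7), the formula
$$n(v+gv')=v+g'v'\qquad(v,v'\in Y)$$
therefore defines an isometry $n$ of $V$. Both $n$ and $n'=g^{-1}n^{-1}g'$ fix $Y$ pointwise, and they have the same determinant. If it is $1$, then $g'=ngn'\in NgN$. If it is $-1$, then
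$$g'=(nc)(cgc)(cn')\in N\,cgc\,N .$$

In either case $g'=n_1g_1n_2$ with $n_1,n_2\in N$ and $\Phi'(g_1)=\Phi'(g)\ne0$. Both $\eta(g_1)$ and $\eta(g')$ lie in $QwC$. Uniqueness of the factors in the open cell gives $n_2\in N_C$. Hence $\Phi'(g')=\Phi'(g_1)=\Phi'(g)$.

Proposition 2 now gives $\Phi'=0$. Since $\psi$ is trivial on $N$, we get $\Phi_m=0$ as soon as $U_m\supset N_C$. ∎

## 6. Proof of the Theorem

Choose $W\in\mathcal W(\pi)$ and $W'\in\mathcal W(\pi')$ with $W(1)=W'(1)=1$, and put
$$\Phi=W+W^c-W'-W'^c .$$
Then $\Phi^c=\Phi$ and $\Phi(1)=0$, and averaging preserves both properties. Proposition 4 removes a maximal type from $S(\Phi)$, and by (5) no new type appears. After finitely many steps $S(\Phi_m)$ is empty, so
$$W_m+W_m^c=W'_m+W'^c_m .$$
This function takes the value $2$ at the identity. Hence the representations $\mathcal W(\pi)+\mathcal W(\pi^c)$ and $\mathcal W(\pi')+\mathcal W(\pi'^c)$ have nonzero intersection, and so share an irreducible constituent. Therefore $\pi\cong\pi'$ or $\pi\cong\pi'^c$. ∎
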